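\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[bookmarks=true]{hyperref}

\def\d{{\rm d}}
\def\cR{{\mathcal R}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}

\begin{document}

\begin{center}
{\Large \textbf{On Gapped Quantum Hall States in AdS/BCFT}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6pt}

\begin{abstract}
We revisit the Einstein-Maxwell AdS/BCFT model of a quantum Hall system, whose known backreacted solution has a tensionless Randall-Sundrum (RS) brane and no gap. For every negative subcritical tension we find an exact solution without horizon or singularity, in which the magnetic field holds the brane at a finite depth. Its energy is below that of the extremal black hole with the same charges. It is preferred to the black hole over a finite range of chemical potential and temperature, which gives a Hall plateau with $\sigma_H=k/2\pi$, where $k$ is the Chern-Simons level. We prove that the coupled fluctuations of the metric, the gauge field and the brane have real frequencies, bounded from below by an explicit multiple of $\sqrt{B}$ uniformly in the momentum. The same method excludes growing modes of finite energy for the tensionless black hole, which had been conjectured to be unstable. We compute the conductivities and derive an exact sum rule for the edge current. Solutions describing a half-plane and a strip are obtained at leading order near the critical tension.
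\end{abstract}

\section{Introduction}

Takayanagi's AdS/BCFT correspondence~\cite{Takayanagi,FTT} describes a conformal theory on a space with an edge by ending the dual geometry on a dynamical Randall-Sundrum (RS) brane. Since edges are central to quantum Hall physics, the quantum Hall effect is a natural application. Fujita, Kaminski and Karch~\cite{FKK} placed a Chern-Simons term on the brane and computed the Hall response of a probe Maxwell field in empty $AdS_4$. They found a uniform gap only at the critical negative tension, where the brane is a hard wall. The position of this wall is arbitrary, so its fluctuation, the radion, is massless.

The backreaction was included by Melnikov, Orazi and Sodano~\cite{MOS}. They showed that the dyonic black hole may be cut by a tensionless brane, provided that the ratio of the charge density $\rho$ to the magnetic field $B$ is inversely proportional to the topological coefficients. That state has no gap and no edge current. They conjectured that it is unstable, and that a true Hall state requires a brane with tension which turns around before reaching a horizon. They left the construction of such a solution open.

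Later work has approached the problem from several sides. Black holes with tensionful branes were obtained in~\cite{MMS} by adding a fluid on the brane, and the transport of the gapless black hole was analyzed further in~\cite{Melnikov}. Edge currents were computed perturbatively in the magnetic field in~\cite{ChuMiao}. Gapped AdS/BCFT geometries were studied at zero density, and without a Hall response, in~\cite{LLZ}. Outside AdS/BCFT, gapped Hall states are known on probe D-branes~\cite{probes}. A backreacted example was given in~\cite{LMT}; it requires a running axio-dilaton and is singular in the infrared.

In this paper we show that the model of~\cite{FKK,MOS} has a gapped Hall state with no additional fields. A brane of subcritical negative tension is drawn towards the $AdS$ boundary, while the energy of the flux that threads it favors the opposite motion. We find that the backreacted fields balance these forces exactly. The resulting geometry is regular and known in closed form. This allows us to find the Hall plateau and to prove a gap in all channels and at all non-zero momenta. To our knowledge such a proof has not been given for any backreacted holographic Hall state.

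Several ingredients are not new. Branes in charged $AdS$ backgrounds are familiar from brane cosmology~\cite{cosmology}, and it is known that a static brane with pure tension sits at a photon sphere~\cite{SCM}. The stabilization of the radion is analogous to the Goldberger-Wise mechanism~\cite{GW}, with the magnetic field in place of the scalar. The master equations that we use are the planar form of those of Zerilli, Moncrief and Chandrasekhar~\cite{master,KI}. We rederive them because we need their boundary conditions on the brane.

Section~\ref{sec:setup} recalls the model. In section~\ref{sec:model} we construct the gapped solution and find the plateau. Section~\ref{sec:fluct} contains the fluctuation equations, from which the gap is derived in section~\ref{sec:gap}. The conductivities are computed in section~\ref{sec:cond}, and the edges are treated in section~\ref{sec:edge}. Section~\ref{sec:summary} collects the results and states what remains open.

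\section{Setup of the holographic model}
\label{sec:setup}

We use the notation and units of~\cite{MOS}, with unit $AdS$ radius. The bulk $N$ is bounded by the space $M$ of the dual theory and by the brane $Q$. If $M$ has an edge, the two meet along it at the corner $P$. The action is
\begin{multline}
\label{action}
S=\frac14\int_N\d^4x\sqrt{-g}\left(R+6-F_{\mu\nu}F^{\mu\nu}\right)
+\frac12\int_Q\d^3x\sqrt{-h}\,(K-\Sigma)\\
+\frac{k}{4\pi}\int_QA\wedge F+\frac12\int_M\d^3x\sqrt{-\gamma}\,(K-2)+S_P\,,
\end{multline}
where $S_P$ collects the corner terms of~\cite{MOS}. A bulk term $\frac{\Theta}{8\pi^2}\int F\wedge F$ would shift $k$ on $Q$ and add a contact term on $M$. The two effects cancel in the static Hall conductivity of a gapped state~\cite{FKK}, and we set $\Theta=0$.

The metric and the gauge field obey Dirichlet conditions on $M$. On $Q$ they obey the Neumann conditions
\begin{equation}
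\label{neumann}
K_{ab}=-\cos\theta\,h_{ab}\,,\qquad (*F+\beta F)\big|_Q=0\,,
\end{equation}
where $\Sigma=-2\cos\theta$ and $\beta=k/2\pi$ (the ratio $c_2/c_1$ of~\cite{MOS}). We take $0<\theta<\pi/2$. The end points $\theta=0$ and $\theta=\pi/2$ correspond to the critical and to the tensionless brane.

It is useful to perform a duality rotation. With $\beta=\cot\alpha$ and $0<\alpha<\pi$ we define
\begin{equation}
\label{G}
G=\cos\alpha\,F+\sin\alpha\,{*F}\,,\qquad F=\cos\alpha\,G-\sin\alpha\,{*G}\,.
\end{equation}
The form $G$ satisfies the Maxwell equations and has the same stress tensor as $F$. The second condition in~(\ref{neumann}) becomes $G|_Q=0$.

The plane-symmetric solution of the bulk equations is
\begin{equation}
\label{RN}
\begin{gathered}
\d s^2=\frac1{z^2}\left(-f\,\d t^2+\d x^2+\d y^2+\frac{\d z^2}{f}\right),\qquad f=1-Cz^3+q^2z^4\,,\\
A=(\mu-\rho z)\,\d t-By\,\d x\,,\qquad q^2=\rho^2+B^2\,.
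\end{gathered}
\end{equation}
Its energy density is $\varepsilon=C/2$. We take $B>0$ and $*(\d x\wedge\d y)=\d t\wedge\d z$, and we fix the sign of $k$ by~(\ref{neumann}). When $f$ has a positive zero, (\ref{RN}) is the dyonic black hole~\cite{HK}. The least energy of such a black hole is the extremal one,
\begin{equation}
\varepsilon_{\rm ext}=2\cdot3^{-3/4}\,q^{3/2}\,.
\end{equation}
For $\varepsilon<\varepsilon_{\rm ext}$ the geometry has a naked singularity at $z=\infty$.

\section{The model of a gapped plane with a finite charge density}
\label{sec:model}

We first describe the interior of the sample, and so take $M$ to be a plane or a torus. Consider a brane at $z=z_Q$ and keep the region $0<z\le z_Q$. This embedding is not of the form $y=y(z)$ assumed in~\cite{MOS}. Its extrinsic curvature is
\begin{equation}
K^x_x=K^y_y=-\sqrt f\,,\qquad K^t_t=-\sqrt f+\frac{zf'}{2\sqrt f}\,.
\end{equation}
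The conditions~(\ref{neumann}) therefore read
\begin{equation}
f'(z_Q)=0\,,\qquad f(z_Q)=\cos^2\theta\,,\qquad \rho=\beta B\,.
\end{equation}
They have the unique solution
\begin{equation}
\label{solution}
\rho=\rho_0\equiv\frac{k}{2\pi}B\,,\qquad q=\frac{B}{\sin\alpha}\,,\qquad
q^2z_Q^4=3\sin^2\theta\,,\qquad C=\frac43\,q^2z_Q\,,
\end{equation}
for which $G=q\,\d t\wedge\d z$ and
\begin{equation}
f=1-\sin^2\theta\left[4\left(\frac{z}{z_Q}\right)^3-3\left(\frac{z}{z_Q}\right)^4\right].
\end{equation}
The function $f$ decreases from $1$ on $M$ to $\cos^2\theta$ on $Q$. Hence there is no horizon, and the brane removes the singularity. The energy density is
\begin{equation}
\label{energy}
\varepsilon_0=\frac23\,q^2z_Q=\sqrt{\sin\theta}\;\varepsilon_{\rm ext}\,.
\end{equation}
For any negative subcritical tension the new state thus lies below all the black holes~(\ref{RN}) with the same $\rho$ and $B$. As the tension goes to zero it approaches the extremal black hole. At the critical tension one finds $z_Q=0$, so the hard wall of~\cite{FKK} does not survive the backreaction of a magnetic field.

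The balance of forces is seen by letting the brane move homogeneously. In terms of $r=1/z$ and the proper time $s$, the condition $K^x_x=-\cos\theta$ is $(\d r/\d s)^2+r^2f=r^2\cos^2\theta$, that is
\begin{equation}
\label{radion}
2\varepsilon=r\left(\frac{\d r}{\d s}\right)^2+r^3\sin^2\theta+\frac{q^2}{r}\,.
\end{equation}
The static solution is the absolute minimum of the right-hand side. Expanding around it and using $\d s=\cos\theta\,\d t/z_Q$, one finds the radion frequency
\begin{equation}
\label{radionmass}
\omega_{\rm rad}=\frac{\sqrt6\,\sin\theta\cos\theta}{z_Q}\,.
\end{equation}

Let us turn to the thermodynamics. In the absence of a horizon nothing fixes the period of Euclidean time or the value of $A_t$ on $Q$. The solution therefore exists for all $T$ and $\mu$, with the same geometry and the same $\rho_0$. With a cutoff at $z=\epsilon$, the four integrals in~(\ref{action}) contribute to the grand potential density, respectively,
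\[
\frac{1}{2\epsilon^3}-\frac1{2z_Q^3}+\frac{(B^2-\rho_0^2)z_Q}{2}\,,\qquad
\frac{\cos^2\theta}{2z_Q^3}\,,\qquad -\rho_0(\mu-\rho_0z_Q)\,,\qquad \frac C4-\frac1{2\epsilon^3}\,.
\]
Here the Chern-Simons term in a sector with flux has its usual value $\frac{k}{2\pi}BA_t$. By~(\ref{solution}) the sum is
\begin{equation}
\label{omega}
\Omega_0=\varepsilon_0-\mu\rho_0\,,
\end{equation}
and the entropy vanishes.

The competing state is the black hole. On a torus it needs no brane and may have any density. Its grand potential~\cite{HK} can be written as
\begin{equation}
\Omega_{\rm BH}=\min_{z_h,\,\rho}\left[\frac1{2z_h^3}+\frac{(\rho^2+B^2)z_h}{2}-\frac{\pi T}{z_h^2}-\mu\rho\right].
\end{equation}
Indeed, the minimum is at $\mu=\rho z_h$ and $4\pi Tz_h=3-(\rho^2+B^2)z_h^4$.

Being a minimum of affine functions, $\Omega_{\rm BH}+\mu\rho_0$ is concave in $(\mu,T)$, and it tends to $-\infty$ at large $|\mu|$. Its maximum over $\mu$ is the free energy of the black hole of density $\rho_0$. This free energy decreases from $\varepsilon_{\rm ext}$ to $-\infty$ as $T$ grows. Since $\varepsilon_0<\varepsilon_{\rm ext}$, it equals $\varepsilon_0$ at a single temperature $T_c>0$. Consequently, for every $T<T_c$ the inequality $\Omega_0<\Omega_{\rm BH}$ holds on a non-empty bounded interval
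\begin{equation}
\mu_-(T)<\mu<\mu_+(T)\,.
\end{equation}
This interval is the Hall plateau. On it $\rho/B=k/2\pi$, while outside it $\rho/B$ varies with $\mu$. The transitions at its ends are of first order.

At $T=0$ the ends are easy to locate. An extremal black hole with $\rho=\xi B$ has $\mu=\partial\varepsilon_{\rm ext}/\partial\rho$, and equating the two potentials gives
\begin{equation}
\label{plateau}
\mu_\pm=\frac{3^{1/4}\sqrt B\;\xi_\pm}{(1+\xi_\pm^2)^{1/4}}\,,\qquad
\frac{1+\frac32\beta\xi_\pm-\frac12\xi_\pm^2}{(1+\xi_\pm^2)^{1/4}}=\sqrt{\sin\theta}\,(1+\beta^2)^{3/4}\,.
\end{equation}
The left-hand side of the second equation has its maximum $(1+\beta^2)^{3/4}$ at $\xi=\beta$ and falls monotonically to $-\infty$ on both sides. There are thus exactly two roots $\xi_-<\beta<\xi_+$, which merge in the tensionless limit.

\section{Linear fluctuations}
\label{sec:fluct}

By rotational symmetry we may take the fluctuations proportional to $e^{-i\omega t+ipy}$. In this section and the next $p\neq0$. Since the background $G$ is purely electric, the bulk equations split into sectors that are odd and even under $x\to-x$, with $G\to G$. The two sectors are coupled only by the boundary condition on $M$. A prime denotes $\partial_z$.

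In the odd sector one replaces $\d x$ by $\d x+b$ in the metric, where $b$ is a one-form in $(t,z,y)$, and adds $a\,(\d x+b)$ to the potential of $G$. With $\cF=\d b$, the Kaluza-Klein reduction along $x$ gives the quadratic Lagrangian
\begin{equation}
\label{oddL}
\frac1{8z^2}\left(\cF_{tz}^2+\frac{\cF_{ty}^2}{f}-f\cF_{zy}^2\right)+qa\,\cF_{tz}
+\frac12\left(\frac{(\partial_t a)^2}{f}-fa'^2-(\partial_ya)^2\right).
\end{equation}
The equations for $b$ are solved by a scalar $\chi$,
\begin{equation}
\cF_{tz}=4z^2(ip\chi-qa)\,,\qquad \cF_{ty}=-4z^2f\chi'\,,\qquad \cF_{zy}=4i\omega z^2\chi/f\,.
\end{equation}
The identity $\d\cF=0$ and the equation for $a$ then become
\begin{equation}
\label{odd}
\begin{aligned}
&(z^2f\chi')'+\frac{\omega^2z^2}{f}\,\chi+ipz^2(ip\chi-qa)=0\,,\\
&(fa')'+\left(\frac{\omega^2}{f}-p^2\right)a+4qz^2(ip\chi-qa)=0\,.
\end{aligned}
\end{equation}
On the brane $G_{xy}=0$ gives $a=0$, and the $tx$ component of~(\ref{neumann}) gives $\cF_{tz}=0$. Thus
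\begin{equation}
\label{oddQ}
a(z_Q)=\chi(z_Q)=0\,.
\end{equation}
On $M$ the Dirichlet condition is $b=O(z^3)$, so $\chi$ is regular there.

In the even sector we use the Regge-Wheeler gauge and allow the brane to be displaced. With $r=1/z$ and indices $m,n$ in the $(t,z)$ plane,
\begin{equation}
\begin{gathered}
\d s^2=(g_{mn}+H_{mn})\,\d x^m\d x^n+\cR^2(\d x^2+\d y^2)\,,\qquad \cR=r\left(1+\tfrac12\psi\right),\\
*G=\d(qy+\varphi)\wedge\d x\,,\qquad \varphi=ipu\,.
\end{gathered}
\end{equation}
The difference of the $xx$ and $yy$ Einstein equations sets $H^m_m=0$. The $my$ equation and the Maxwell equation are
\begin{equation}
\label{mixed}
\nabla^nH_{mn}-\nabla_m\psi=4qz^2\nabla_mu\,,\qquad r^2\Box u=p^2u+q\psi\,,
\end{equation}
where $r^2\Box=\partial_zf\partial_z+\omega^2/f$ and $\nabla^mr\,\nabla_m=-f\partial_z$. To linear order, the trace and the traceless part of the $mn$ equations are
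\begin{equation}
\label{mn}
\frac12\Box\cR^2=3\cR^2-\frac{(q-p^2u)^2}{\cR^2}+\frac{p^2}2\psi\,,\qquad
2\nabla_m\nabla_n\cR-g_{mn}\Box\cR=\frac{p^2}{2r}H_{mn}\,.
\end{equation}
Whenever derivatives act on $\cR$, the perturbed two-dimensional metric is understood.

Introduce the mass function $\mathcal C=\cR^3-\cR(\nabla\cR)^2+q^2/\cR$, which equals $C$ in the background, and the vector $X_m=H_{mn}\nabla^nr$. Equations~(\ref{mn}) give
\begin{equation}
\nabla_m\mathcal C=-\frac{p^2}{2}\left[X_m+(\psi+4qz^2u)\nabla_mr\right].
\end{equation}
In terms of $W=r\psi+2\,\delta\mathcal C/p^2-4qzu$ this says that
\begin{equation}
\label{X}
X_m=r\nabla_m\psi-\nabla_mW-4qz\nabla_mu\,.
\end{equation}
It follows that $\delta(\nabla\cR)^2=r^2f\psi-f(W'+4qzu')$. Inserting this into the definition of $\mathcal C$ we obtain
\begin{equation}
\label{psi}
D\psi=p^2z(W+4qzu)-2f(W'+4qzu')\,,\qquad D=p^2+3Cz-4q^2z^2\,.
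\end{equation}
For $z\le z_Q$ one has $D\geq p^2$. Hence $W$ and $u$ determine $\psi$, and then~(\ref{X}) determines the traceless tensor $H_{mn}$.

To find the equation for $W$, note that the background $\nabla_m\nabla_nr$ is proportional to $g_{mn}$, so that $\nabla^mX_m=\nabla^nr\,\nabla^mH_{mn}$. With~(\ref{mixed}), the divergence of~(\ref{X}) and the linearization of the first equation~(\ref{mn}) give, respectively,
\begin{equation}
\Box W=r\Box\psi-4qz\Box u\,,\qquad r^2\Box\psi=2fW'+(p^2+4q^2z^2)\psi+4qp^2z^2u\,.
\end{equation}
Therefore $r^2\Box W=r(2fW'+p^2\psi)$, or, by~(\ref{psi}),
\begin{equation}
\label{W}
r^2\Box W=p^2(W+4qzu)-8qfu'+(4q^2z-3C)\psi\,.
\end{equation}

Let $\lambda_+>0>\lambda_-$ be the roots of $\lambda^2-3C\lambda-4q^2p^2=0$, and set
\begin{equation}
Y_\pm=W+\frac{\lambda_\mp}{q}\,u\,,\qquad w_\pm=p^2+\lambda_\pm z\,,\qquad w_+w_-=p^2D\,.
\end{equation}
By~(\ref{mixed}) and~(\ref{W}), the coefficient of $\psi$ in $r^2\Box Y_\pm$ is $4q^2z-\lambda_\pm=-\lambda_\pm D/w_\pm$. One can then eliminate $\psi$ with~(\ref{psi}), and the equations decouple:
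\begin{equation}
\label{even}
w_\pm^2\left(\frac{fY_\pm'}{w_\pm^2}\right)'+\left(\frac{\omega^2}{f}-\frac{p^4}{w_\pm}\right)Y_\pm=0\,.
\end{equation}
Since $w_-=p^2(1-4q^2z/\lambda_+)$ and $\lambda_+>3C=4q^2z_Q$, both $w_\pm$ are positive on the whole interval $[0,z_Q]$.

We now impose the conditions on the brane. The difference $K^x_x-K^y_y$ is proportional to $p^2$ times the displacement of the brane, which must therefore vanish in this gauge. The condition $K^x_x=-\cos\theta$ becomes $(\nabla\cR)^2=\cR^2\cos^2\theta$, so that $\mathcal C=\cR^3\sin^2\theta+q^2/\cR$ on $Q$. By~(\ref{solution}) this expression is stationary at $\cR=1/z_Q$. Thus $\delta\mathcal C=0$, that is $\psi=z(W+4qzu)$. Because $D(z_Q)=p^2$, equation~(\ref{psi}) reduces to $W'+4qzu'=0$. Finally, $G_{ty}=0$ gives $u'=0$. We conclude that
\begin{equation}
\label{evenQ}
Y_\pm'(z_Q)=0\,.
\end{equation}

On $M$ the Dirichlet condition states that $z^2\delta g_{\mu\nu}=O(z^3)$ in the Fefferman-Graham gauge. The Regge-Wheeler gauge is reached from there by shifting $t$ and $y$ by $O(z^3)$ and $z$ by $O(z^2)$, which does not change the boundary data. Hence $\psi(0)=0$, and~(\ref{psi}) gives $W'(0)=0$. The remaining condition is $\delta F|_M=0$, which we evaluate with~(\ref{G}). Altogether, at $z=0$,
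\begin{equation}
\label{bcM}
W'=0\,,\qquad \cos\alpha\,a-\sin\alpha\,\varphi=0\,,\qquad \sin\alpha\,a'+\cos\alpha\,\varphi'=0\,.
\end{equation}

\section{Energy gap and stability}
\label{sec:gap}

We now prove that every mode of the solution~(\ref{solution}) with $p\neq0$ that is not pure gauge has a real frequency, and that
\begin{equation}
\label{gap}
|\omega|\;\geq\;\frac{\cos^2\theta}{z_Q}\,\min\left\{\frac17\,,\ \frac{\sin\theta}{2}\,,\ \frac{\sin\alpha}{3}\right\},
\qquad \frac1{z_Q}=\left(\frac{B}{\sqrt3\,\sin\theta\sin\alpha}\right)^{1/2}.
\end{equation}
The bound does not depend on $p$, so it is a gap for the infinite plane. Like the spacing of relativistic Landau levels, it scales as $\sqrt B$. We make no attempt to optimize the constants.

Define the positive weights
\begin{equation}
v_\pm=\frac{p^4\,|\lambda_\pm|}{4(\lambda_+-\lambda_-)\,w_\pm^2}
\end{equation}
and the positive quadratic forms
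\begin{align}
\cN&=\int_0^{z_Q}\frac{\d z}{f}\Big[\sum_\pm v_\pm|Y_\pm|^2+4z^2|\chi|^2+|a|^2\Big]\,,\\
\cV&=\int_0^{z_Q}\d z\,\Big[\sum_\pm v_\pm\Big(f|Y_\pm'|^2+\frac{p^4}{w_\pm}|Y_\pm|^2\Big)
+4z^2\big(f|\chi'|^2+|ip\chi-qa|^2\big)\nonumber\\
&\hspace{7cm}+f|a'|^2+p^2|a|^2\Big]\,.
\end{align}
Multiply~(\ref{even}) by $v_\pm\bar Y_\pm$ and~(\ref{odd}) by $4\bar\chi$ and $\bar a$, add, and integrate by parts. The terms on $Q$ vanish by~(\ref{oddQ}) and~(\ref{evenQ}). On $M$ the products of $W$ with $u$ cancel between the two signs, and $\lambda_+\lambda_-=-4q^2p^2$ gives
\begin{equation}
\label{identity}
\omega^2\cN=\cV+\left(\tfrac14\bar WW'+\bar\varphi\varphi'+\bar aa'\right)_{z=0}.
\end{equation}
By~(\ref{bcM}), $W'=0$ and the vectors $(a,\varphi)$ and $(a',\varphi')$ are orthogonal. The last term therefore vanishes, and $\omega^2=\cV/\cN$ is real and positive.

It remains to bound this ratio uniformly in $p$. Choose units with $z_Q=1$, so that $3C=4q^2=12\sin^2\theta$. Let $\cN_0$ and $\cV_0$ be the two forms with $f$ replaced by $1$. Since $\cos^2\theta\le f\le1$, we have $\omega^2\geq\cos^4\theta\,\cV_0/\cN_0$. Moreover $\cV_0\geq I_++I_-+\Pi+I_o$, where
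\[
I_\pm=\int_0^1v_\pm|Y_\pm'|^2\,,\qquad \Pi=\int_0^1v_-\frac{p^4}{w_-}|Y_-|^2\,,\qquad
I_o=\int_0^1\left(4z^2|\chi'|^2+|a'|^2\right).
\]
If a weight $v$ is monotonic on $[0,1]$ and is largest at the end point $z_*$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{CS}
v(z)\,|Y(z)-Y(z_*)|^2\le|z-z_*|\int_0^1v\,|Y'|^2\,.
\end{equation}
Here $v_+$ is largest at $z=0$, while $v_-$ and $z^2$ are largest at $z=1$. Using also~(\ref{oddQ}), we obtain $|a(0)|^2\le I_o$ and
\begin{equation}
\label{N0}
\begin{gathered}
\cN_0\le I_++I_-+I_o+2e_++2e_-\,,\\
e_+=|Y_+(0)|^2\int_0^1v_+\,,\qquad e_-=|Y_-(1)|^2\int_0^1v_-\,.
\end{gathered}
\end{equation}
The two remaining terms correspond, at small $p$, to the radion and to the sound mode.

Consider $e_-$ first. For a positive linear function $w$,
\[
\int_0^1w^{-2}=\frac1{w(0)w(1)}\,,\qquad \int_0^1w^{-3}=\frac{w(0)+w(1)}{2w(0)^2w(1)^2}\geq\frac1{2w(1)}\int_0^1w^{-2}\,.
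\]
In our units $w_\pm(1)=\lambda_\pm^2/4q^2$, so that $p^4/w_-(1)=\lambda_+^2/4q^2$. Also $w_-\geq p^2(1-z)$. Together with~(\ref{CS}) this yields
\begin{equation}
\frac{\lambda_+^2}{8q^2}\,e_-\le|Y_-(1)|^2\int_0^1v_-\frac{p^4}{w_-}\le2\Pi+2p^2I_-\,.
\end{equation}
Since $\lambda_+>4q^2$ and $\lambda_+^2>\lambda_+|\lambda_-|=4q^2p^2$, it follows that
\begin{equation}
\label{eminus}
e_-\le\frac{\Pi}{q^2}+4I_-\,.
\end{equation}

For $e_+$ we need the boundary condition on $M$. The same integrals give $\int_0^1v_+=|\lambda_-|/[4(\lambda_+-\lambda_-)]=v_-(0)$. Using $Y_+=Y_--(\lambda_+-\lambda_-)u/q$ and $\lambda_+-\lambda_-\le2\lambda_+$, we find
\begin{equation}
\label{eplus}
e_+\le2v_-(0)|Y_-(0)|^2+4|\varphi(0)|^2\le4e_-+4I_-+4\beta^2I_o\,.
\end{equation}
In the last step we used~(\ref{CS}), the inequality $v_-(0)\le\int_0^1v_-$, and $\varphi(0)=\beta a(0)$. Substituting~(\ref{eminus}) and~(\ref{eplus}) into~(\ref{N0}) we arrive at
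\begin{equation}
\cN_0\le I_++49\,I_-+\frac{10}{3\sin^2\theta}\,\Pi+(1+8\beta^2)\,I_o\,.
\end{equation}
As $10/3<4$ and $1+8\beta^2\le9/\sin^2\alpha$, this proves~(\ref{gap}). At small $\theta$ the bound has the same scaling as the radion frequency~(\ref{radionmass}).

The identity~(\ref{identity}) also applies to the tensionless solution of~\cite{MOS}, which is the black hole~(\ref{RN}) on $y<0$ with $\rho/B=-1/\beta$. Suppose that it has a mode with ${\rm Im}\,\omega>0$. We assume that the mode has finite energy, in the sense that $\cN$ and $\cV$ below are integrable over the momenta, and that no energy is supplied at the corner $P$.

On the brane $y=0$ one has $K_{ab}=0$ and $G|_Q=0$. The mode therefore extends to $y>0$ by reflection, with the metric even and $G$ odd. Each Fourier component of the extension obeys the bulk equations of section~\ref{sec:fluct}, with $G$ and $*G$ interchanged, because the background $G$ is now magnetic. The weights are positive down to the horizon, since $f'(z_h)\le0$ implies $\lambda_+>3C\geq4q^2z_h$. A growing mode decays towards the horizon, so~(\ref{identity}) holds with $z_Q$ replaced by $z_h$, and $W'(0)=0$ as before. Multiplying by $\bar\omega$ and taking the imaginary part gives
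\begin{equation}
{\rm Im}\,\omega\int\d^2p\,\left(|\omega|^2\cN+\cV\right)=\int\d^2p\;{\rm Im}\left[\bar\omega\,(\bar\varphi\varphi'+\bar aa')\right]_{z=0}.
\end{equation}
By Parseval's theorem the right-hand side is proportional to the Poynting flux of the fluctuation through $M$. On each half of $M$ a real combination of the tangential electric and magnetic fields vanishes, so this flux is zero pointwise. The left-hand side is positive, which is a contradiction. Hence the tensionless black hole has no growing mode in this class at any temperature, and the instability conjectured in~\cite{MOS} does not occur among such modes.

\section{Electric and thermal conductivities}
\label{sec:cond}

To find the response of the gapped state to a uniform electric field we set $p=0$ and $\omega\neq0$ in~(\ref{oddL}). The equations for $b$ now give $\cF_{tz}=-4qz^2a$. Each spatial component of the potential of $G$ then obeys
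\begin{equation}
\label{optical}
(fa')'+\left(\frac{\omega^2}{f}-4q^2z^2\right)a=0\,,\qquad a(z_Q)=0\,.
\end{equation}
We define $\tau(\omega)=-\omega\,a(0)/a'(0)$, which is an odd function.

As in~\cite{HH}, the response of $F$ follows by a duality rotation. Let $E_j=F_{jt}$ and $J_j=F_{zj}$ at $z=0$, and form the combinations $E=E_x+iE_y$, $J=J_x+iJ_y$ and $a=a_x+ia_y$. The Hodge star maps $(E,J)$ to $(-iJ,-iE)$. From~(\ref{G}) we get
\begin{equation}
E=i\omega\cos\alpha\,a+i\sin\alpha\,a'\,,\qquad J=\cos\alpha\,a'-\omega\sin\alpha\,a\,.
\end{equation}
Since $J=(\sigma_{xx}-i\sigma_{xy})E$, this and the opposite circular polarization give
\begin{equation}
\label{sigma}
\sigma_{xy}(\omega)=\beta\,\frac{1+\tau^2}{1-\beta^2\tau^2}\,,\qquad
\sigma_{xx}(\omega)=-i\,\frac{(1+\beta^2)\,\tau}{1-\beta^2\tau^2}\,.
\end{equation}
Multiplying~(\ref{optical}) by $\bar a$ and integrating shows that $\tau$ is real or infinite only for real $\omega$. The poles of~(\ref{sigma}) are therefore real, and absorption occurs only in isolated lines.

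At $\omega=0$ equation~(\ref{optical}) has the exact solution $a=1-z/z_Q$. Hence $\tau=\omega z_Q+O(\omega^3)$ and
\begin{equation}
\label{DC}
\sigma_{xy}=\frac{k}{2\pi}+O(\omega^2)\,,\qquad \sigma_{xx}=-i\omega\,(1+\beta^2)\,z_Q+O(\omega^3)\,.
\end{equation}
The static Hall conductivity $\sigma_H$ is independent of the tension, of $\mu$ and of $T$. The filling fraction is $k$, in contrast with the inverse dependence on $k$ found for the tensionless black hole.

The second relation in~(\ref{DC}) provides a check. Lorentz invariance requires the effective Lagrangian of a gapped state in constant fields to contain $-\varepsilon_0(\sqrt{B^2-E^2})$. The polarizability must then be $B^{-1}\d\varepsilon_0/\d B$, which by~(\ref{energy}) is indeed $(1+\beta^2)z_Q$.

In an insulator the transverse thermoelectric and heat conductivities are the temperature derivatives of the equilibrium edge currents of charge and energy~\cite{CHR,KF}. A classical solution without a horizon does not depend on $T$, so both vanish in the classical gravity approximation. The Wiedemann-Franz relation, which the black hole satisfies in the same approximation~\cite{MOS,Melnikov}, therefore fails on the plateau for $k\neq0$. Heat carried by a chiral edge mode would appear only at one loop.

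\section{Edge currents and the profile of the brane}
\label{sec:edge}

Let $M$ now be the half-plane $y<0$. The brane has to leave the edge at the angle $\theta$ and approach $z=z_Q$ as $y\to-\infty$. The total current can be found without knowing this profile.

Consider any stationary solution of this kind that is uniform along $x$ and has no applied electric field. Since $G$ is closed, $G_{t\mu}=\partial_\mu\Psi$ for a potential $\Psi$, which we take to be continuous at $P$. The condition $G|_Q=0$ makes $\Psi$ constant along the whole brane, and we set this constant to zero. Far from the edge $\Psi=q(z-z_Q)$, while on $M$ one has $\partial_y\Psi=\sin\alpha\,J_x$. Therefore
\begin{equation}
\label{sumrule}
\int_{-\infty}^0J_x\,\d y=\frac{qz_Q}{\sin\alpha}=\frac{q^2z_Q}{B}\,.
\end{equation}
To this smooth current one must add the current $-\sigma_H\mu\,\delta(y)$ that the Chern-Simons term produces at $P$~\cite{MOS}. The total is
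\begin{equation}
I=\frac{q^2z_Q}{B}-\sigma_H\mu=\frac{\partial\Omega_0}{\partial B}\,,
\end{equation}
which is minus the magnetization computed from~(\ref{omega}), as it should be. A difference of chemical potentials between two edges thus drives a net current of magnitude $|\sigma_H\,\Delta\mu|$.

The argument extends to a brane that ends on a static horizon, on which $\Psi$ is also constant. The smooth current is then $(B+\beta\rho)z_h$ for any tension. The locking of $\rho/B$ in~\cite{MOS} is precisely the condition that it vanish.

We can construct the profile itself near the critical tension, by a formal expansion in $\theta$ at fixed $\alpha$. Let the brane be at $z=Z(y)$ and let all quantities vary along $y$ on a scale $\ell$. We count $z\sim\theta\ell$ and $q\sim1/\theta\ell^2$, in agreement with~(\ref{solution}). Each $y$-derivative is then smaller than a $z$-derivative by a factor of $\theta$. Through order $\theta^2$ the Einstein equations are solved by
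\begin{equation}
\begin{gathered}
\d s^2=\frac1{z^2}\left(-f\,\d t^2+(1+\eta z^3)\,\d x^2+(1-\eta z^3)\,\d y^2+\frac{\d z^2}{f}\right),\\
f=1-Cz^3+q^2z^4\,,
\end{gathered}
\end{equation}
with arbitrary functions $C(y)$ and $\eta(y)$ of order $1/\theta\ell^3$.

At leading order the Maxwell field does not depend on $z$. The condition $G|_Q=0$ gives $\rho=\rho_0$ and $G_{ty}=-qZ'$, where the prime on $Z$ denotes $\d/\d y$. The current density is therefore
\begin{equation}
\label{Jx}
J_x=-\frac{q^2}{B}\,Z'\,.
\end{equation}
This part of the field affects the metric only at order $\theta^3$.

To order $\theta^2$ the principal curvatures of the brane are $-1-\frac12(f-1)+\frac12Z'^2$ plus, in the $t$, $x$ and $y$ directions respectively,
\[
\tfrac12Z\,\partial_zf\,,\qquad \tfrac32\eta Z^3\,,\qquad -\tfrac32\eta Z^3-ZZ''\,.
\]
Equating all three to $-1+\frac12\theta^2$ gives
\begin{equation}
Z''=-3\eta Z^2=3CZ^2-4q^2Z^3\,,\qquad 2CZ^3=Z'^2-\theta^2+3q^2Z^4\,.
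\end{equation}
Eliminating $C$ one finds $2ZZ''=3(Z'^2-\theta^2)+q^2Z^4$. With an integration constant $c$, the solution is
\begin{equation}
\label{profile}
Z'^2=\theta^2-cZ^3+q^2Z^4\,,\qquad C=2q^2Z-\frac c2\,,\qquad \eta=\frac c2-\frac23\,q^2Z\,.
\end{equation}
The $zy$ Einstein equation, which first appears at the next order, is the force balance $\partial_yT_{yy}=-BJ_x$. It is satisfied, because $T_{yy}=(C-3\eta)/4=q^2Z-c/2$.

For $c=c_0\equiv\frac43q^2z_Q$ the right-hand side of the first equation~(\ref{profile}) is $\theta^2(1-\zeta)^2(1+2\zeta+3\zeta^2)$, with $\zeta=Z/z_Q$. This gives the half-plane,
\begin{equation}
-y=\frac{z_Q}{\sqrt6\,\theta}\,\ln\frac{2+4\zeta+\sqrt{6(1+2\zeta+3\zeta^2)}}{(2+\sqrt6)(1-\zeta)}\,.
\end{equation}
The brane leaves the edge with slope $\theta$ and approaches $z_Q$ exponentially. The current~(\ref{Jx}) is confined to a layer of width $1/\omega_{\rm rad}$, and its integral agrees with~(\ref{sumrule}).

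For $c>c_0$ the brane turns around at the first zero $Z_*<z_Q$ of $Z'$ and returns to the boundary. It then describes a strip of width
\begin{equation}
l=2\int_0^{Z_*}\frac{\d Z}{\sqrt{\theta^2-cZ^3+q^2Z^4}}\,,
\end{equation}
with opposite currents along the two edges. The width tends to infinity as $c\to c_0$ and to zero as $c\to\infty$, so all widths occur. This is the shape anticipated in figure~2(d) of~\cite{MOS}.

\section{Summary and concluding remarks}
\label{sec:summary}

We found an exact gapped Hall state of the Einstein-Maxwell AdS/BCFT model for every tension $-2<\Sigma<0$. It has filling fraction $k$, no classical entropy, and an energy smaller than that of the extremal black hole by the factor $\sqrt{\sin\theta}$. It is preferred to the black hole on a plateau, whose ends at $T=0$ are given by~(\ref{plateau}). Its linear fluctuations are stable and obey the momentum-independent bound~(\ref{gap}).

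These results confirm the expectation of~\cite{MOS} that tension produces a gap and edge currents, and they modify that picture in two respects. The depth of the brane is set by the magnetic field and does not move with the chemical potential, so the plateau ends in first-order transitions. Moreover, the tensionless black hole has no growing mode of finite energy; the gapped state simply requires a non-zero tension in the action.

Some questions remain open. The solutions with edges were constructed only at leading order in $\theta$. The sum rule~(\ref{sumrule}) holds at any $\theta$ for any such solution, but we have not proved that one exists at finite $\theta$, nor analyzed its edge spectrum. In locating the plateau we compared homogeneous states only, and an inhomogeneous phase could take over near its ends. Our stability analysis is linear, and it does not address the non-perturbative decays that can affect branes of negative tension~\cite{MT}. Finally, an integer level gives an integer filling fraction. Dynamical Chern-Simons fields on the brane would act classically as a rational $k$, and it would be interesting to study the resulting fractional states beyond the classical approximation.

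\end{document}
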